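\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Rn}{\mathbf{R}^n_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wto}{\stackrel{w}{\rightarrow}}

\title{A Brownian Bridge Approach to Stationary Measures for Stochastic
Lotka-Volterra Systems and Their Small Noise Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from a model of turbulent convection, Chen, Dong, Jiang, Niu and
Zhai studied Lotka-Volterra systems whose common growth rate is perturbed by
a white noise. For dissipative systems they proved that the stationary
measures are tight, and that their small noise limits are invariant for the
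deterministic flow and supported in its Birkhoff center. We give a short,
self-contained proof. A Brownian bridge coupling shows that each stationary
measure is the law of $u_\sigma\xi$, where $\xi$ has an invariant law for the
deterministic flow and $u_\sigma$ is an independent, explicit scalar tending
to $1$ as the noise vanishes. The theorem is read off from this formula.

The same formula puts stationary and invariant measures in bijection. It gives
uniqueness of the nontrivial stationary measure on the cone over a periodic or
quasiperiodic orbit in any dimension, and it carries the classification of
three dimensional competitive systems over to their stochastic perturbations.
\end{abstract}

\section{Introduction}

Busse and Heikes \cite{BH} described turbulent convection in a rotating fluid
layer by three sets of rolls which replace one another cyclically. The squared
amplitudes of the rolls obey the competition equations of May and Leonard
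\cite{ML}, and their common growth rate is set by the Rayleigh number. Letting
this rate fluctuate led Chen, Dong, Jiang, Niu and Zhai \cite{C5} to the
Stratonovich system
\begin{equation}\label{slv}
 dy_i=y_i\Big(r+\sum_{j=1}^n a_{ij}y_j\Big)dt+\sigma y_i\circ dB_t,
 \qquad i=1,\dots,n,
\end{equation}
on the nonnegative orthant $\Rn$. Here $r>0$, the $a_{ij}$ are real, and $B$
is a scalar Brownian motion. We write $\Phi(t,\omega,y)$ for the solution
starting at $y$, and $\Psi(t,y)$ for the solution when $\sigma=0$.

The classical treatment of stationary measures by Lyapunov functions is due to
Khasminskii \cite{Kh}, and Huang, Ji, Liu and Yi \cite{HJLY} studied their small
noise limits through Fokker-Planck equations. For (\ref{slv}), the authors of
\cite{C5} found a decomposition formula expressing $\Phi$ through $\Psi$ and a
stochastic Logistic equation. Their main theorem on limiting measures
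\cite[Section 5]{C5} says that, for dissipative $\Psi$, the stationary measures
obtained by time averaging form a tight family, whose weak limits as
$\sigma\to0$ are invariant for $\Psi$ and supported in its Birkhoff center.
The proof compares $\Phi$ with $\Psi$ on finite time intervals by moment bounds
and the Doob and Gronwall inequalities, obtains tightness with stopping times,
and then passes to the limit. Chen, Dong, Jiang and Zhai \cite{C4} made this
scheme into a general criterion, whose hypotheses are tightness and the finite
time comparison. Xiao, Zhang and Zhou \cite{XZZ} applied an extension of the
decomposition formula to a cubic system. In both \cite{C5} and \cite{XZZ},
ergodicity on cones over closed orbits is proved in dimension three, from the
strong Feller property and irreducibility.

Our aim is a simpler proof of the theorem of \cite{C5}, which is
Theorem \ref{main} below. Instead of estimating the stationary measures, we
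compute them: they are the laws of
\begin{equation}\label{product}
 u_\sigma\,\xi,\qquad
 u_\sigma=\Big(r\int_0^\infty e^{-rs-\sigma W_s}\,ds\Big)^{-1},
\end{equation}
where $W$ is a Brownian motion and $\xi$ is independent of $W$ with a
$\Psi$-invariant law. Tightness and the passage to the limit are then
immediate, because $\xi$ lies in a fixed compact set and $u_\sigma\to1$.

The reason for (\ref{product}) is as follows. The solution at time $t$ is a
scalar multiple of a point on a deterministic orbit. After time reversal, the
scalar depends essentially on the beginning of the Brownian path, while the
position on the orbit is governed by its endpoint. Replacing the endpoint by
$\sqrt t\,N$, with one Gaussian variable $N$ serving for all $t$, keeps the law
at each time and makes the motion along the orbit asymptotically uniform.
The whole proof consists of Theorem \ref{decomp}, formula (\ref{pull}),
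Lemma \ref{lem}, Theorem \ref{average} and the proof of Theorem \ref{main}.
It needs no moment estimate, stopping time or Lyapunov function, and it quotes
no result of \cite{C5}. The remaining statements are consequences. They recover
results of \cite{C5} on pull-back limit sets, supports, ergodicity and three
dimensional systems, and answer the uniqueness question raised in
\cite[Section 4]{C5}.

Several ingredients are borrowed. Theorems \ref{decomp} and \ref{pullback} are
due to \cite{C5}. We prove the first with the Doss-Sussmann substitution
\cite{Do,Su}. Time reversal of exponential functionals is a standard device,
see Dufresne \cite{Du}, and so is the splitting of Brownian motion into a bridge
and an endpoint. Formula (\ref{product}) is analogous to Furstenberg's
description \cite{Fu} of stationary measures for group actions in terms of a
boundary measure and measures invariant under a subgroup. To our knowledge,
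(\ref{product}) was previously known for (\ref{slv}) only when $\xi$ is an
equilibrium \cite{C5}, and the coupling has not been applied to this problem.

Throughout, $\Psi$ is assumed to be defined on $[0,\infty)\times\Rn$, and
$\omega_F(y)$ is the omega limit set of $y$ under $\Psi$. For a compact set $S$,
let $\mathcal A(S)=\{x:\operatorname{dist}(\Psi(t,x),S)\to0\}$ and
$\Lambda(S)=\{\lambda x:\lambda\ge0,\ x\in S\}$. The origin is $O$.
Measures are Borel probability measures on $\Rn$, and $m(f)=\int f\,dm$.
The word \emph{invariant} refers to $\Psi$, and \emph{stationary} to
(\ref{slv}). Such a measure is \emph{ergodic} if it is an extreme point of the
set of measures of its kind. Finally, $C_b$ denotes the bounded continuous
functions on $\Rn$.

\section{The Decomposition Formula}

We realize $B_t(\omega)=\omega(t)$, $t\in\mathbf R$, on two-sided Wiener space,
with the measure preserving shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.
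The drift of (\ref{slv}) is $F(x)=rx+q(x)$, where $q_i(x)=x_i\sum_ja_{ij}x_j$
satisfies $q(\lambda x)=\lambda^2q(x)$. Put $Z_t=e^{rt+\sigma B_t}$, so that
$dZ=rZ\,dt+\sigma Z\circ dB$. By the product rule, $Z_tx_t$ solves (\ref{slv})
exactly when
\begin{equation}\label{ode}
 \dot x_t=Z_t\,q(x_t).
\end{equation}
This ordinary differential equation has unique solutions, and it defines
$\Phi(t,\omega,y)$ for every $\omega$.

\begin{theorem}[Decomposition Formula]\label{decomp}
For $g_0>0$, set
\[
 A_t=\frac1r\ln\Big(1+rg_0\int_0^tZ_s\,ds\Big),\qquad
 g_t=\dot A_t=g_0Z_te^{-rA_t}.
\]
Then $g$ solves $dg=g(r-rg)dt+\sigma g\circ dB_t$, and
\begin{equation}\label{sdf}
 \Phi(t,\omega,y)=g_t\,\Psi(A_t,y/g_0),\qquad y\in\Rn .
\end{equation}
The same holds for the It\^o equations, with
$Z_t=e^{(r-\sigma^2/2)t+\sigma B_t}$.
\end{theorem}

\begin{proof}
Let $x_t=g_0e^{-rA_t}\Psi(A_t,y/g_0)$. Then $x_0=y$ and
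\[
 \dot x_t=g_0g_te^{-rA_t}\,q\big(\Psi(A_t,y/g_0)\big)
 =g_0^{-1}g_te^{rA_t}q(x_t)=Z_t\,q(x_t).
\]
Hence $\Phi=Z_tx_t$, which is (\ref{sdf}). The special case $n=1$,
$a_{11}=-r$, $y=g_0$ has $\Psi(\cdot,1)\equiv1$ and gives the equation for $g$.
In the It\^o case $dZ=rZ\,dt+\sigma Z\,dB$, and the computation is the same.
\end{proof}

\section{The Long-Run Behavior of Pull-Back Trajectories}

For a continuous function $w$ on $[0,t]$, define
\[
 G_t(w)=\Big(e^{-rt-\sigma w(t)}+r\int_0^te^{-rs-\sigma w(s)}ds\Big)^{-1},
 \qquad
 C_t(w)=t+\frac\sigma r\,w(t)-\frac1r\ln G_t(w)\ \ge 0 .
\]
Take $g_0=1$ in Theorem \ref{decomp} and substitute $s\mapsto t-s$ in the
integral. This gives $g_t=G_t(w)$ and $A_t=C_t(w)$ with $w(s)=B_t-B_{t-s}$.
When $\omega$ is replaced by $\theta_{-t}\omega$, the path $w$ becomes the
Brownian motion $W_s:=-B_{-s}$. Therefore
\begin{equation}\label{pull}
 \Phi(t,\theta_{-t}\omega,y)=G_t(W)\,\Psi\big(C_t(W),y\big).
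\end{equation}
Let $u_\sigma$ be given by (\ref{product}). The event
$\Omega^*=\{W_s/s\to0\text{ as }s\to\infty\}$ has probability one.

\begin{lemma}\label{lem}
On $\Omega^*$ we have $0<u_\sigma<\infty$ and $\lim_{\sigma\to0}u_\sigma=1$.
If $\varepsilon_t\to0$ and $w^t(s)=W_s+\varepsilon_ts$, then
$G_t(w^t)\to u_\sigma$ as $t\to\infty$.
\end{lemma}

\begin{proof}
On $\Omega^*$, the function $e^{-rs/2+c|W_s|}$ is integrable on $[0,\infty)$ and
tends to zero, for every $c$. Both limits follow by dominated convergence, since
$|\sigma\varepsilon_t|\le r/2$ for large $t$.
\end{proof}

\begin{theorem}[Pull-Back Limit Sets]\label{pullback}
Let $\Psi(\cdot,y)$ be bounded and $\omega\in\Omega^*$. The limit points of
$\Phi(t,\theta_{-t}\omega,y)$ as $t\to\infty$ form the set
$u_\sigma\,\omega_F(y)$. The pull-back trajectory of a point $x$ approaches this
set if and only if $x\in\mathcal A(\omega_F(y))$.
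\end{theorem}

\begin{proof}
By Lemma \ref{lem}, $G_t(W)\to u_\sigma\in(0,\infty)$. Hence the continuous
function $t\mapsto C_t(W)$ tends to infinity, and so takes every large value.
Both assertions now follow from (\ref{pull}).
\end{proof}

\section{Stationary Measures and Their Ergodicity}

Let $P(t,y,\cdot)$ be the law of $\Phi(t,\cdot,y)$, and let $P_t$ be the
associated semigroup. By (\ref{sdf}), $P_t$ maps $C_b$ into itself. We shall
compare the time averages
\[
 \bar P_T(y,\cdot)=\frac1T\int_0^TP(t,y,\cdot)\,dt,\qquad
 m_T(y,\cdot)=\frac1T\int_0^T\delta_{\Psi(t,y)}\,dt .
\]
Recall the Krylov-Bogolyubov argument. Replacing $f\in C_b$ by $P_sf$ changes
$\bar P_T(y,f)$ by at most $2s\|f\|_\infty/T$. So every weak limit point of
$\bar P_T(y,\cdot)$ as $T\to\infty$ is stationary, and likewise every limit point
of $m_T(y,\cdot)$ is invariant. This remains true if $y$ is integrated against an
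initial law. If $\Psi(\cdot,y)$ is bounded, the measures $m_T(y,\cdot)$ live on
one compact set, and their limit points are carried by $\omega_F(y)$.

For $f\in C_b$ and a measure $m$, define
\[
 K_\sigma f(x)=\E f(u_\sigma x),\qquad (mK_\sigma)(f)=m(K_\sigma f).
\]
Then $K_\sigma f\in C_b$, and $mK_\sigma$ is the law of $u_\sigma\xi$, where
$\xi$ has law $m$ and is independent of $u_\sigma$.

\begin{theorem}[Averaging Formula]\label{average}
Let $\Psi(\cdot,y)$ be bounded. For every $f\in C_b$,
\begin{equation}\label{avg}
 \lim_{T\to\infty}\big[\bar P_T(y,f)-m_T(y,K_\sigma f)\big]=0 .
\end{equation}
Consequently, the limit points of $\bar P_T(y,\cdot)$ are exactly the measures
$mK_\sigma$, where $m$ is a limit point of $m_T(y,\cdot)$.
\end{theorem}

\begin{proof}
Let $N$ be a standard normal variable independent of $W$. For $t>0$, put
\[
 w^t(s)=W_s-\frac st\,W_t+\frac s{\sqrt t}\,N\quad(0\le s\le t),\qquad
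 Y_t=G_t(w^t)\,\Psi\big(C_t(w^t),y\big).
\]
The process $w^t$ is a Brownian bridge plus an independent linear term. Its
covariance is $(s\wedge s'-ss'/t)+ss'/t=s\wedge s'$, so it is a Brownian motion
on $[0,t]$. By (\ref{pull}), $Y_t$ has law $P(t,y,\cdot)$.

Fix a sample point in $\Omega^*$ and a value of $N$. Lemma \ref{lem}, with
$\varepsilon_t=N/\sqrt t-W_t/t$, gives $G_t(w^t)\to u_\sigma$. Since
$w^t(t)=\sqrt t\,N$, it follows that
\[
 C_t(w^t)=\tau(t)+o(1),\qquad
 \tau(t):=t+\frac\sigma r\sqrt t\,N-\frac1r\ln u_\sigma .
\]
Choose $t_0>0$ with $\tau>0$ on $[t_0,\infty)$, and let
$h(s)=f(u_\sigma\Psi(s,y))$. The orbit $\Psi(\cdot,y)$ and its derivative
$F(\Psi(\cdot,y))$ are bounded, and $f$ is uniformly continuous on bounded sets.
Hence $f(Y_t)-h(\tau(t))\to0$. As $h$ is bounded and $\tau'(t)\to1$,
\[
 \int_0^Tf(Y_t)\,dt=\int_{t_0}^Th(\tau(t))\,\tau'(t)\,dt+o(T)
 =\int_0^Th(s)\,ds+o(T).
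\]
Divide by $T$ and take expectations. Bounded convergence gives (\ref{avg}).
The last assertion follows because every sequence $T_k\to\infty$ has a
subsequence along which $m_{T_k}(y,\cdot)$ converges.
\end{proof}

Theorem \ref{average} is all that Theorem \ref{main} requires from this section.
We pause to draw two other consequences.

\begin{corollary}[Support and Ergodicity]\label{cone}
{\rm(i)} If $y\ne O$ and $\Psi(\cdot,y)$ is bounded, then $\bar P_T(y,\cdot)$ has
limit points. They are stationary and carried by
$\Lambda(\omega_F(y))\setminus\{O\}$.

{\rm(ii)} Let $S\not\ni O$ be a compact invariant set carrying exactly one
invariant measure $m$. Then $\Lambda(S)\setminus\{O\}\subset\mathcal A(S)$, and
$\bar P_T(x,\cdot)\wto mK_\sigma$ for every $x\in\mathcal A(S)$. Moreover,
$mK_\sigma$ is the only stationary measure carried by $\mathcal A(S)$, and it is
ergodic.
\end{corollary}

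\begin{proof}
(i) We have $\sum_iF_i(x)>0$ for small $x\ne O$, so $O\notin\omega_F(y)$. Now
apply Theorem \ref{average}.

(ii) Formula (\ref{sdf}) with $\sigma=0$ and $g_0=\lambda$ reads
$\Psi(t,\lambda z)=g_t\Psi(A_t,z)$, where $g_t\to1$. This proves the inclusion.
For $x\in\mathcal A(S)$, the only possible limit point of $m_T(x,\cdot)$ is $m$,
so $\bar P_T(x,\cdot)\wto mK_\sigma$. If $\nu$ is stationary and carried by
$\mathcal A(S)$, then $\nu(f)=\int\bar P_T(x,f)\,\nu(dx)\to mK_\sigma(f)$, and so
$\nu=mK_\sigma$. This applies to both components of any proper convex
decomposition of $mK_\sigma$ into stationary measures, which proves ergodicity.
\end{proof}

\begin{remark}
Part (ii) covers a nonzero equilibrium, a closed orbit and the closure of a
quasiperiodic orbit, in any dimension. For the last two, uniqueness on the cone
is the question left open in \cite[Section 4]{C5}.
\end{remark}

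Call $\Psi$ \emph{dissipative} if $\mathcal A(D)=\Rn$ for some compact set $D$.
This is implied by the definition in \cite{C5}, which asks for uniform attraction
of compact sets. Every invariant measure $m$ is then carried by $D$: for
$f=1\wedge\operatorname{dist}(\cdot,D)$ we have
$m(f)=\int f(\Psi(t,y))\,m(dy)\to0$.

Dufresne's identity \cite{Du} states that $\int_0^\infty e^{2(W_s-\alpha s)}ds$
has the law of $1/(2\gamma_\alpha)$, where $\gamma_\alpha$ is a standard Gamma
variable of shape $\alpha>0$. By Brownian scaling, for $\sigma\neq0$ the variable
$u_\sigma$ has the law of $\gamma_\alpha/\alpha$ with $\alpha=2r/\sigma^2$. In
particular all its moments are finite, its mean is $1$, and its variance is
$\sigma^2/(2r)$.

\begin{theorem}[All Stationary Measures]\label{all}
Let $\Psi$ be dissipative. Then $m\mapsto mK_\sigma$ is an affine bijection from
the invariant measures onto the stationary measures. In particular, $mK_\sigma$
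is ergodic if and only if $m$ is.
\end{theorem}

\begin{proof}
Integrating (\ref{avg}) against any measure $\rho$ gives
\[
 \int\bar P_T(y,f)\,\rho(dy)-\int m_T(y,K_\sigma f)\,\rho(dy)\to0 .
\]
If $\rho=m$ is invariant, the second term equals $mK_\sigma(f)$. Thus $mK_\sigma$
is a limit of time averages, and is stationary.

If $\rho=\nu$ is stationary, the first term equals $\nu(f)$. The measures
$\int m_T(y,\cdot)\,\nu(dy)$ give mass tending to $1$ to a compact neighborhood
of $D$. They therefore have a limit point $m$, which is invariant, and
$\nu=mK_\sigma$.

Finally, the integral of a monomial of degree $k$ against $mK_\sigma$ is
$\E u_\sigma^k$ times its integral against $m$. Since moments determine a measure
on the compact set $D$, the map is injective.
\end{proof}

\section{Limiting Measures as the Noise Vanishes}

As in \cite{C5}, let $\mathcal M_S(\sigma_0)$ be the set of all weak limit points
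of $\bar P_T(y,\cdot)$ as $T\to\infty$, for $y\in\Rn$ and
$0<|\sigma|\le\sigma_0$. The \emph{Birkhoff center} of $\Psi$ is
$B(\Psi)=\overline{\{y:y\in\omega_F(y)\}}$. We use the Poincar\'e recurrence
theorem in its usual topological form \cite{Ma}: if a continuous map of a
separable metric space preserves a Borel probability measure, then almost every
point is a limit point of its own forward orbit.

\begin{theorem}[Main Theorem]\label{main}
Let $\Psi$ be dissipative and $\sigma_0>0$. Then $\mathcal M_S(\sigma_0)$ is
tight. Suppose that $\mu^i\in\mathcal M_S(\sigma_0)$ has noise intensity
$\sigma^i\to0$ and that $\mu^i\wto\mu$. Then $\mu$ is invariant for $\Psi$, and
$\operatorname{supp}\mu\subset B(\Psi)$.
\end{theorem}

\begin{proof}
By Theorem \ref{average}, each $\nu\in\mathcal M_S(\sigma_0)$ equals $mK_\sigma$,
where $m$ is invariant and carried by some $\omega_F(y)\subset D$. Let
$c=\max_{x\in D}\|x\|$. For $|\sigma|\le\sigma_0$,
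\[
 u_\sigma\le u^*:=\Big(r\int_0^\infty e^{-rs-\sigma_0|W_s|}ds\Big)^{-1}<\infty .
\]
Hence $\nu\{\|x\|>\ell\}\le\PP(cu^*>\ell)$, which is independent of $\nu$ and
tends to zero as $\ell\to\infty$. This is tightness.

Write $\mu^i=m^iK_{\sigma^i}$. Since $u_{\sigma^i}\to1$ almost surely, every
$f\in C_b$ satisfies
\[
 |\mu^i(f)-m^i(f)|\le\E\sup_{x\in D}|f(u_{\sigma^i}x)-f(x)|\to0 .
\]
So $m^i\wto\mu$. Letting $i\to\infty$ in $m^i(f\circ\Psi(t,\cdot))=m^i(f)$ shows
that $\mu$ is invariant. The recurrence theorem, applied to $\Psi(1,\cdot)$,
gives full $\mu$-measure to the closed set $B(\Psi)$.
\end{proof}

\begin{remark}
The theorem of \cite{C5} is stated for small $\sigma_0$, a restriction not needed
here. By Theorem \ref{all}, the proof applies unchanged to the set of \emph{all}
stationary measures with $0<|\sigma|\le\sigma_0$, and every invariant measure $m$
is a limit of such measures, namely of $mK_\sigma$. There is also a rate: the
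Wasserstein $1$-distance from $mK_\sigma$ to $m$ is at most
$c\,\E|u_\sigma-1|\le c|\sigma|/\sqrt{2r}$.
\end{remark}

\begin{remark}
If all $a_{ij}<0$, then $\Psi$ is dissipative and every nonzero orbit approaches
a compact invariant set $\Sigma$, Hirsch's carrying simplex \cite{Hi}. If the
$\mu^i$ come from nonzero initial points, then $m^i(\Sigma)=1$, and so
$\mu(\Sigma)=1$.
\end{remark}

\section{The Classification for 3-Dim Competitive Systems}

Let $n=3$ and $a_{ij}=-b_{ij}<0$. The axial equilibria are $R_j=(r/b_{jj})e_j$.
Chen, Jiang and Niu \cite{CJN} divided the deterministic systems in the stable
nullcline classes into $37$ dynamical classes, which are tabulated in
\cite[Appendix A]{C5}. We use the following facts from their classification.
\begin{itemize}
\item[(a)] In $34$ classes, every orbit converges to an equilibrium.
\item[(b)] In classes 26 b) and 27 b), there is a continuum of closed orbits, and
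every omega limit set is an equilibrium or a closed orbit.
\item[(c)] Class 27 c) is defined, up to a permutation of indices, by
$b_{21}<b_{11}<b_{31}$, $b_{32}<b_{22}<b_{12}$, $b_{13}<b_{33}<b_{23}$ and
\[
 \vartheta:=(b_{12}-b_{22})(b_{23}-b_{33})(b_{31}-b_{11})
 -(b_{11}-b_{21})(b_{22}-b_{32})(b_{33}-b_{13})>0 .
\]
There is one positive equilibrium $P$. Every interior point off the ray through
$P$ has as omega limit set the heteroclinic cycle $\mathcal H$ joining
$R_1,R_2,R_3$.
\end{itemize}
Theorem \ref{pullback} gives the pull-back limit sets in all these classes. For
an equilibrium or closed orbit $S$, let $m_S$ be its unique invariant measure.

\begin{theorem}[Classification by Stationary Measures]\label{class}
{\rm(i)} In cases {\rm(a)} and {\rm(b)},
$\bar P_T(y,\cdot)\wto m_{\omega_F(y)}K_\sigma$ for every $y$. The measures
$m_SK_\sigma$ are ergodic, every stationary measure is a mixture of them, and
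$m_SK_\sigma\wto m_S$ as $\sigma\to0$.

{\rm(ii)} In case {\rm(c)}, let $y$ be an interior point off the ray through $P$.
Then $\bar P_T(y,\cdot)$ has infinitely many limit points. Each has the form
$\sum_jp_j\,\delta_{R_j}K_\sigma$, and none is ergodic. Any limit of such
measures as $\sigma\to0$ is carried by $\{R_1,R_2,R_3\}$.
\end{theorem}

\begin{proof}
(i) Convergence follows from Theorem \ref{average}, ergodicity from
Theorem \ref{all}, and the small noise limit from $u_\sigma\to1$. For stationary
$\nu$, letting $T\to\infty$ in $\nu=\int\bar P_T(y,\cdot)\,\nu(dy)$ gives
$\nu=\int m_{\omega_F(y)}K_\sigma\,\nu(dy)$.

(ii) The only recurrent points of $\mathcal H$ are the $R_j$. So a limit $m$ of
$m_{T_k}(y,\cdot)$ equals $\sum_jp_j\delta_{R_j}$ for a probability vector $p$.
Put $f_i(x)=r-\sum_jb_{ij}x_j$ and $M_{ij}=f_i(R_j)=r(b_{jj}-b_{ij})/b_{jj}$. Then
\begin{equation}\label{log}
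 \frac1{T_k}\ln\frac{\Psi_i(T_k,y)}{y_i}=m_{T_k}(y,f_i)\to(Mp)_i .
\end{equation}
The orbit is bounded, so $(Mp)_i\le0$ for all $i$. Every column of $M$ has a
positive entry. Hence $p$ is not a coordinate vector, and $m$ is not ergodic.

Suppose that $m_T(y,\cdot)$ converged. For each $i$, we could choose $T_k$ in
(\ref{log}) with $\Psi(T_k,y)\to R_i$, obtaining $Mp=0$. This is impossible, since
$\det M=-r^3\vartheta/(b_{11}b_{22}b_{33})\ne0$. The continuous, relatively
compact curve $T\mapsto m_T(y,\cdot)$ therefore has a connected limit set with
more than one point, and this set is infinite. Theorems \ref{average} and
\ref{all} transfer these conclusions to $\bar P_T(y,\cdot)$. The last assertion
follows from $\delta_{R_j}K_\sigma\wto\delta_{R_j}$.
\end{proof}

\begin{remark}
Identity (\ref{log}) is the standard tool for Lotka-Volterra time averages
\cite{HS}, and the divergence of deterministic averages near attracting
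heteroclinic cycles was established by Gaunersdorfer \cite{Ga}. In
\cite[Appendix B]{C5}, the stochastic divergence is worked out for one numerical
choice of the coefficients.
\end{remark}

\section{Conclusions and Discussion}

For a dissipative system (\ref{slv}), the noise acts on long time averages only
by multiplication with the independent factor $u_\sigma$. This accounts at once
for tightness, for the small noise limits and for the classification by
stationary measures. We close with two comments.

First, the convergence of measures in this paper is weak convergence. If $Q\ne O$
is an equilibrium and $y\in\mathcal A(Q)$, then Theorem \ref{pullback} gives
$P(t,y,\cdot)\wto\delta_QK_\sigma$ even without averaging. The convergence on
every Borel set stated in \cite[Section 4]{C5} fails, however, when $y$ is off
the ray through $Q$. The field $F$ is tangent to that ray, so $\Psi(\cdot,y)$
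never meets it. By (\ref{sdf}), the ray has measure $0$ under $P(t,y,\cdot)$,
while it has measure $1$ under $\delta_QK_\sigma$.

Second, the It\^o version of (\ref{slv}) with $\sigma^2<2r$ reduces to the case
treated here. Let $\kappa=1-\sigma^2/(2r)$. If $X_t$ solves the It\^o system, then
$\kappa^{-1}X_{t/\kappa}$ solves (\ref{slv}) with intensity $\sigma/\sqrt\kappa$
and Brownian motion $\sqrt\kappa\,B_{t/\kappa}$. Its stationary measures are thus
given by (\ref{product}) with $\kappa\,u_{\sigma/\sqrt\kappa}$ in place of
$u_\sigma$, and Theorem \ref{main} holds, with the same proof, whenever
$\sigma_0^2<2r$.

\end{document}
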